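\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Quasilocal angular momentum and center of mass of \\ large surfaces of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the limits at spatial infinity of the Chen--Wang--Yau quasi-local angular momentum and center of mass, in the vacuum development of an asymptotically flat initial data set of order one. These limits were known to be finite along coordinate spheres. We prove that they are finite along every family of spacelike surfaces whose rescalings converge to an admissible surface, which need not be round or lie in a hyperplane, and that they depend only on that surface. As a consequence, angular momentum is conserved for every lapse and shift of sublinear growth. Under a parity condition, all centrally symmetric shapes give the same limit, and it is Poincar\'e covariant. Explicit examples show that the hypotheses are needed: boost covariance fails without parity, the limit depends on the shape even in the Schwarzschild spacetime, and it can be infinite when the shapes degenerate.
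\end{abstract}

\maketitle

\section{Introduction}

In special relativity, the conserved quantities of an isolated system can be measured on any surface that encloses it, and the results of two inertial observers differ by a Poincar\'e transformation. One would like the same to hold in general relativity. For the Arnowitt--Deser--Misner (ADM) angular momentum and the corresponding center of mass, additional conditions at infinity are required \cite{RT, AH, BOM}. Without them, the integrals may diverge \cite{Huang}, or be nonzero on a slice of $\R^{3,1}$ \cite{CHWY}. We refer to \cite{CS, CM} for definitions by geometric foliations. Chen, Wang, and Yau \cite{CWY, CWY3} defined quasi-local angular momentum and center of mass by means of the optimal isometric embeddings of \cite{WY1, WY2}, and proved two theorems about vacuum data of order one. First, the limits along coordinate spheres are finite without a parity condition. Second, the limits obey the classical evolution laws when the lapse is $1+O(r^{-1})$ and the shift is $\gamma^{(-1)}r^{-1}+O(r^{-2})$. They also showed that all slices $t=o(r)$ of the Kerr spacetime have the same angular momentum. The limits were computed for harmonic asymptotics in \cite{CW1}; see \cite{CWWY} for null infinity. These works rest on expansions about a round sphere \cite{CWY1}. Along dilations of a general convex surface the Brown--York mass is known to converge \cite{HMT}, but angular momentum and center of mass appear one order later in the expansion.

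In this article, we determine how far the two theorems extend when the surfaces and the slices are allowed to vary. Theorem 1 proves finiteness for spacelike surfaces of any admissible limiting shape, and shows that nothing but the shape affects the limit. No rate of convergence to the shape is assumed. Theorem 2 extends the conservation of angular momentum to every lapse and shift of size $o(r)$, and the law for the center of mass to bounded, direction dependent lapse and shift. Theorem 3 gives covariance under the whole Poincar\'e group when the leading term of the metric is even. The strongest statement one could hope for is that the limit is finite along every convex exhaustion, independent of the exhaustion, and covariant without parity. Theorem 4 disproves each of these three assertions. As in \cite{CWY}, all statements concern the optimal embeddings that are close to the Minkowskian ones; we do not discuss global minimizers of the quasi-local energy.

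\section{Quasi-local conserved quantities}

We write $\eta=\langle\cdot,\cdot\rangle$ for the Minkowski metric and take $\epsilon_{0123}=1$. A slice with future unit normal $n$ has second fundamental form $k=-\nabla n$. Asymptotic expansions of fields may be differentiated, each derivative gaining a factor $r^{-1}$. A strictly convex surface is one of positive Gauss curvature. We fix a H\"older exponent $\alpha\in(0,1)$.

Let $\Sigma$ be a spacelike 2-sphere with induced metric $\sigma$ and spacelike mean curvature vector $\vec H$. Put $e_3^H=-\vec H/|\vec H|$, let $e_4^H$ be the future unit normal orthogonal to it, and put $\alpha_H=\langle\nabla e_3^H,e_4^H\rangle$. Consider an isometric embedding $X:\Sigma\to\R^{3,1}$ and a future unit timelike vector $T$, and write $X=\tau T+\hat X$ with $\hat X\perp T$. The \textit{shadow} $\hat X$ has induced metric $\sigma+d\tau^2$. We assume that it is strictly convex, with second fundamental form $\hat A$ and mean curvature $\hat H$. Set $w=\sqrt{1+|\nabla\tau|^2}$, $\sinh\theta=-\Delta\tau/(w|\vec H|)$, and
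\begin{equation}\label{rhoj}
\rho=\frac{\tr_\sigma\hat A-|\vec H|\cosh\theta}{w},\qquad
j=\rho\,d\tau-\frac{\hat A(\nabla\tau,\cdot)}{w}+d\theta+\alpha_H .
\end{equation}
These are the quantities (2) and (3) of \cite{CWY}. Indeed, let $\breve e_3$ be the outward normal of the shadow and $\breve e_4=(T+\nabla\tau)/w$. In the notation of that paper, $\dv_\Sigma\breve e_3=\tr_\sigma\hat A=|H_0|\cosh\theta_0$ and $\langle\nabla\breve e_3,\breve e_4\rangle=\hat A(\nabla\tau,\cdot)/w=\alpha_{H_0}+d\theta_0$. If $\Sigma\subset\R^{3,1}$ and $X$ is the inclusion, then $\rho=0$ and $j=0$ for every $T$.

The Wang--Yau energy and its first variation \cite[Proposition 6.2]{WY2} are
\begin{equation}\label{energy}
8\pi E(\tau)=\int_{\hat X}\hat H-\int_\Sigma\big(w|\vec H|\cosh\theta-\nabla\tau\cdot\nabla\theta-\alpha_H(\nabla\tau)\big),\qquad
8\pi\,\delta E=-\int_\Sigma \dv j\;\delta\tau .
\end{equation}

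\textit{Definition 1 \cite{CWY} - The pair $(X,T)$ is optimal if $\dv j=0$. For any pair, optimal or not, put $\Pi=\frac1{8\pi}(\rho T+j^a\partial_aX)$ and, for a Killing field $K$ of $\R^{3,1}$,
\[
p=\int_\Sigma\Pi,\qquad \Phi^{\mu\nu}=\int_\Sigma (X^\mu\Pi^\nu-X^\nu\Pi^\mu),\qquad Q(K)=-\int_\Sigma\langle K(X),\Pi\rangle .
\]
The angular momentum is $J_\mu=\frac12\epsilon_{\nu\mu\alpha\beta}T^\nu\Phi^{\alpha\beta}$ and the center of mass is $C^i=\Phi^{i0}/p^0$.}

Thus $Q$ gives the components of $p$ for translations and those of $\Phi$ for Lorentz generators. Our $\Phi$ and $J$ differ from those of \cite{CWY} by constant factors. We take $C^i$ in the frame of the chart; the rest frame components used in \cite{CWY} are also determined by $(p,\Phi)$. All these quantities are Lorentz equivariant, and $X\mapsto X+b$ adds $b\wedge p$ to $\Phi$. For an optimal pair $p$ is parallel to $T$, so $J$ is translation invariant. In a frame with $T=\partial_0$,
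\begin{equation}\label{J}
8\pi J_i=\int_\Sigma j(K_i^\top),\qquad K_i(x)=e_i\times x .
\end{equation}

\section{Optimal embeddings near a surface in the Minkowski spacetime}

\textit{Definition 2 - Let $U$ be a future unit timelike vector. A smooth spacelike embedding $\iota:S^2\to\R^{3,1}$ is admissible for $U$ if its mean curvature vector is spacelike, its shadow in $U^\perp$ is strictly convex, and it bounds a smooth spacelike graph $\Omega$ over the body enclosed by the shadow.}

For example, a strictly convex surface in a spacelike hyperplane is admissible for every $U$. In this section we fix $\iota$ and $U$ and use coordinates with $U=\partial_0$. The first lemma is a form of Nirenberg's openness argument for the Weyl problem \cite{Nirenberg}.

\textit{Lemma 1 - Let $Z_0:S^2\to\R^3$ be smooth and strictly convex. Let $\mathcal Q$ be the Banach space of symmetric 2-tensors $q\in C^{3,\alpha}$ such that $\mathcal Gq=\dv\dv q-\Delta\tr q$, computed in the metric of $Z_0$, lies in $C^{2,\alpha}$. Then $f\mapsto df^2$ is a bounded quadratic map $C^{4,\alpha}\to\mathcal Q$. The derivative of $Z\mapsto dZ\cdot dZ$ at $Z_0$ maps $C^{4,\alpha}$ onto $\mathcal Q$, and its kernel consists of the infinitesimal rigid motions.}

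\textit{Proof.} The third derivatives of $f$ cancel in $\mathcal G(df^2)$, which gives the first claim. The claim about the kernel is the classical infinitesimal rigidity of ovaloids. Let $\hat\sigma$ and $\hat A$ be the fundamental forms of $Z_0$. For a variation $V+f\nu$ with $V$ tangential, we must solve $L_V\hat\sigma+2f\hat A=q$. Modulo multiples of $\hat A$, this is a first order elliptic system for $V$. Deforming $\hat A$ linearly to $\hat\sigma$ turns it into the conformal Killing operator, so its index is six. Its kernel has dimension six, and hence it is onto. We obtain $V\in C^{4,\alpha}$ and $f\in C^{3,\alpha}$. Finally, $\mathcal G(L_V\hat\sigma)$ is of first order in $V$, while $f\mapsto\mathcal G(f\hat A)$ is elliptic of second order. Therefore $f\in C^{4,\alpha}$. \hfill$\square$

For the data of $\iota$, the shadow is thus a smooth function of $\tau\in C^{4,\alpha}$ near $\tau_0=\iota^0$, up to rigid motions. Let $\mathcal L:C^{4,\alpha}\to C^{\alpha}$ be the linearization of $\tau\mapsto-\dv j$ at $\tau_0$. Its kernel was found in \cite{MTX} for surfaces in $\R^3$. For other Minkowski surfaces, the second variation of $E$ and its equality case are studied in \cite{CWY2, CW2}. We prove the statement that we need, following the positivity proof of \cite{WY2}.

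\textit{Lemma 2 - The kernel of $\mathcal L$ is spanned by $1,\iota^1,\iota^2,\iota^3$, and its range is the $L^2$ orthogonal complement of these functions.}

\textit{Proof.} By Lemma 1, $\mathcal L\zeta$ differs from $\Delta\big(\Delta\zeta/(w|\vec H|\cosh\theta)\big)$ by an operator bounded from $C^{4,\alpha}$ to $C^{1,\alpha}$. So $\mathcal L$ is Fredholm of index zero. It is symmetric, being the Hessian of $8\pi E$. It remains to find the kernel. The four functions belong to it, since $j=0$ for all $\tau=c-\langle\iota,T\rangle$.

Let $g$ be the metric of $\Omega$. For a function $f$ on $\Omega$ put
\[
\tilde g=g+df^2,\qquad D(f)=\frac{\nabla^2f}{\sqrt{1+|\nabla f|^2}}-\nabla n .
\]
Then $D(f)=0$ for $f=c-\langle x,T\rangle$, and $\tilde g$ is Euclidean for $f=x^0$. The linearization of Jang's equation $\tr_{\tilde g}D(f)=0$ at $x^0$ is elliptic and has no zeroth order term. For smooth $\zeta$ and small $s$, the implicit function theorem therefore gives a solution $f_s$ with boundary value $\tau_0+s\zeta$.

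We use three known facts. By Schoen and Yau \cite{SY2}, for a solution of Jang's equation on vacuum data there is a vector field $Y$ with $R(\tilde g)=|D|^2+2|Y|^2-2\dv Y$, all taken in $\tilde g$. By \cite[Theorem 4.1 and Proposition 2.1]{WY2}, the second integral in the formula \eqref{energy} for $E$ is at most $\int_{\partial\Omega}(\tilde H-Y\cdot\tilde\nu)$, where $\tilde H$ and $\tilde\nu$ are the mean curvature and outward normal for $\tilde g$. By Shi and Tam \cite{ST}, if a compact 3-manifold has nonnegative scalar curvature and its boundary has positive Gauss and mean curvature, then the total mean curvature of the boundary is at most that of its isometric image in $\R^3$.

Solve $8\Delta_{\tilde g}v=R(\tilde g)v$ with $v=1$ on $\partial\Omega$. Then $v=1+O(s)$, and the last fact applies to the scalar flat metric $v^4\tilde g$, whose boundary mean curvature is $\tilde H+4\partial_{\tilde\nu}v$. Hence
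\[
8\pi E(\tau_0+s\zeta)\ge\int_{\partial\Omega}(4v\nabla v+v^2Y)\cdot\tilde\nu
=\int_\Omega\Big(3|\nabla v|^2+|\nabla v+vY|^2+\tfrac12v^2|D(f_s)|^2\Big).
\]
Since $E$ and $\delta E$ vanish at $\tau_0$, we get $\int\zeta\mathcal L\zeta\ge\int_\Omega|D'(\dot f)|^2$. Here $D'$ is the linearization of $D$ at $x^0$, and $\dot f$ solves the linearized Jang equation with boundary value $\zeta$. Both sides are continuous in the $C^{4,\alpha/2}$ norm, so the inequality holds for all $\zeta\in C^{4,\alpha}$.

If $\mathcal L\zeta=0$, then $D'(\dot f)=0$. This equation expresses $\nabla^2\dot f$ linearly in terms of $\nabla\dot f$, so its solution space has dimension at most four. The functions $1,x^1,x^2,x^3$ are solutions, and $\dot f$ is a combination of them. \hfill$\square$

Now let $\bg$ be a metric near $\eta$ and $F:S^2\to\R^{3,1}$ an embedding near $\iota$. Put
\[
z=(\bg-\eta,\partial\bg)\circ F .
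\]
The usual formulas express the data $(\sigma,|\vec H|,\alpha_H)\in C^5\times C^4\times C^3$ of $F$ in $\bg$ as a smooth function of $(z,F)\in C^5\times C^6$, and we regard $z$ and $F$ as independent variables. The position of $X$ must be fixed in some way, because $\Phi$ depends on it. Let $d\mu$ be the area measure of $\iota$, let $\bar\iota$ be the mean of $\iota$, and let $(u,v)=\langle u,v\rangle+2\langle u,U\rangle\langle v,U\rangle$, a Euclidean inner product. We call $X$ \textit{normalized} if
\begin{equation}\label{norm}
\int_{S^2}(X-F,K\circ\iota)\,d\mu=0\quad\text{for every Killing field $K$ of $\R^{3,1}$.}
\end{equation}
By the inverse function theorem, any $X$ near $\iota$ can be normalized by a Poincar\'e transformation near the identity.

At $z=0$ every $T$ is optimal, so one cannot solve for $T$ smoothly in $z$. We keep $T$ as a parameter and solve the optimal embedding equation modulo three functions.

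\textit{Lemma 3 - For $(z,F,T)$ near $(0,\iota,U)$, there is a unique $(X,\lambda)$ near $(\iota,0)$ in $C^{4,\alpha}\times\R^3$ such that $X$ is normalized and
\begin{equation}\label{reduced}
\langle dX,dX\rangle=\sigma,\qquad \dv j\,d\Sigma=\lambda_i(\iota^i-\bar\iota^i)\,d\mu .
\end{equation}
It depends smoothly on $(z,F,T)$. For $z=0$ we have $X=F$ and $Q=0$. The pair $(X,T)$ is optimal if and only if $p$ is parallel to $T$.}

\textit{Proof.} We view the first equation in the space $\mathcal Q$ of the shadow of $\iota$, and the second in the space of $C^\alpha$ densities with integral zero. Linearize in $(X,\lambda)$. By Lemma 1, the first equation can be solved with any right side and any prescribed $\dot X^0$. By Lemma 2, we can then choose $\dot X^0$ and $\dot\lambda$ to solve the second.

An element of the kernel has $\dot\lambda=0$ and $\dot X^0\in\ker\mathcal L$. After subtracting a time translation and a boost, $\dot X^0=0$, and $\dot X$ is a Euclidean motion by Lemma 1. The kernel is thus the ten dimensional space of the $K\circ\iota$, which \eqref{norm} removes. The implicit function theorem applies, and uniqueness gives $X=F$ at $z=0$.

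Finally, $8\pi p=T\int\rho-\int X\dv j$. Its projection to $T^\perp$ is $-\lambda_i\int\hat X(\iota^i-\bar\iota^i)\,d\mu$. This linear function of $\lambda$ is injective, because at the base point it is given by a Gram matrix. \hfill$\square$

\section{A conservation law}

By Lemma 3, $Q(K)$ is a smooth function of $(z,F,T)$ that vanishes at $z=0$. We show that its derivative in $z$ is the conserved charge of linearized gravity \cite{AD}, for all $F$ and $T$. For vector valued forms $a,b$ and a form $c$ with values in $\mathfrak{so}(3,1)$, write
\[
[a,b,c]=-\frac1{16\pi}\epsilon_{\mu\nu\alpha\beta}\,a^\mu\wedge b^\nu\wedge c^{\alpha\beta}.
\]
The pairing $\epsilon_{\mu\nu\alpha\beta}\kappa^{\mu\nu}\Xi^{\alpha\beta}$ on $\mathfrak{so}(3,1)$ is symmetric and invariant. Consequently
\begin{equation}\label{swap}
[\kappa\,dx,dx,\Xi]=-[\Xi\,dx,dx,\kappa],\qquad \kappa,\Xi\in\mathfrak{so}(3,1).
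\end{equation}
For a symmetric tensor $h$ and a Killing field $K=b+\kappa x$, define
\[
(\omega_h)_{\mu\nu}=\tfrac12(\partial_\nu h_{\mu\lambda}-\partial_\mu h_{\nu\lambda})dx^\lambda,\qquad
\UU_K[h]=[K,dx,\omega_h]-\tfrac12[h\,dx,dx,\kappa].
\]
Since $\omega_h\wedge dx=-\frac12d(h\,dx)$, equation \eqref{swap} gives $d\UU_K[h]=-[K,dx,d\omega_h]$. Here $d\omega_h$ is the linearized curvature, so the right side is a constant multiple of the Hodge dual of $G'(h)(K,\cdot)$, where $G'$ is the linearized Einstein tensor. Thus
\begin{equation}\label{closed}
d\UU_K[h]=0\quad\text{whenever}\quad G'(h)=0 .
\end{equation}
On a closed surface in $\{x^0=0\}$, expanding the symbols and integrating by parts in the terms with $h_{0i}$ gives the ADM expression
\begin{equation}\label{adm}
\int\UU_K[h]=\frac1{16\pi}\int\big(K^0(\partial_jh_{ij}-\partial_ih_{jj})-h_{ij}\partial_jK^0+h_{jj}\partial_iK^0-2(k_{ij}-k_{ll}\delta_{ij})K^j\big)\nu^i,
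\end{equation}
with $k$ the linearized second fundamental form.

\textit{Lemma 4 - At $(0,F,T)$, the derivative of $Q(K)$ in the direction $z=(h,\partial h)\circ F$ is $\int_F\UU_K[h]$.}

\textit{Proof.} We first write $Q$ in terms of a connection form; for the energy, such formulas appear in \cite{LY}. The canonical gauge of \cite{WY1} is the frame
\[
\bar e_3=\cosh\theta\,e_3^H-\sinh\theta\,e_4^H,\qquad \bar e_4=\cosh\theta\,e_4^H-\sinh\theta\,e_3^H .
\]
It satisfies $\dv_\Sigma\bar e_3=|\vec H|\cosh\theta$, $\dv_\Sigma\bar e_4=\Delta\tau/w=\dv_\Sigma\breve e_4$, and $\langle\nabla\bar e_3,\bar e_4\rangle=\alpha_H+d\theta$. Let $L$ be the isometry from the tangent spaces of the spacetime along $\Sigma$ to $\R^{3,1}$ with $L\,dF=dX$, $L\bar e_3=\breve e_3$, and $L\bar e_4=\breve e_4$. Write $L\nabla L^{-1}=d+\omega$. In a positive orthonormal frame $(e_0,\dots,e_3)$ with $e_0=\breve e_4$ and $e_3=\breve e_3$, we have
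\[
\sum_{a=1}^2\omega_{a3}(e_a)=-w\rho,\qquad \sum_{a=1}^2\omega_{a0}(e_a)=0,\qquad \omega_{03}=j-\rho\,d\tau .
\]
Expanding in this frame,
\[
[K,dX,\omega]=-\frac1{8\pi}\Big(K^0\sum_a\omega_{a3}(e_a)+K^3\sum_a\omega_{a0}(e_a)+\omega_{03}(K^\top)\Big)d\Sigma .
\]
As $8\pi\Pi=w\rho\,\breve e_4+(j-\rho\,d\tau)^\sharp$, it follows that $Q(K)=\int[K(X),dX,\omega]$.

Now take $\bg=\eta+sh$ and differentiate at $s=0$, where $X=F$, $L=I$, and $\omega=0$. Since $L$ is an isometry, $\dot L=\frac12h+\Xi$ with $\Xi:S^2\to\mathfrak{so}(3,1)$. Then $d\dot X=(\frac12h+\Xi)dF$ and $\dot\omega=\omega_h-d\Xi$. Stokes' theorem and \eqref{swap} give
\[
-\int[K,dF,d\Xi]=-\int[\kappa\,dF,dF,\Xi]=\int[\Xi\,dF,dF,\kappa]=\int[d\dot X-\tfrac12h\,dF,dF,\kappa].
\]
The form $[d\dot X,dF,\kappa]$ is exact, and the lemma follows. \hfill$\square$

\section{Surfaces approaching spatial infinity}

An initial data set is asymptotically flat of order one \cite{CWY} if, on its end, $g=\delta+g_1+g_2+o(r^{-2})$ and $k=k_1+k_2+o(r^{-3})$, with $g_n$ and $k_n$ homogeneous of degrees $-n$ and $-n-1$. Let $\mathcal E=\{|x^0|<|\vec x|\}\subset\R^{3,1}$.

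\textit{Definition 3 - A spacetime is of order one if it has a chart in which, for every $c<1$, the metric is defined on $\{|x^0|\le c|\vec x|\}$ outside a compact set and satisfies $\bg=\eta+h_1+h_2+o(r^{-2})$ there. Here $h_n$ is smooth on $\mathcal E$ and homogeneous of degree $-n$. The spacetime is even if $h_1(-x)=h_1(x)$.}

The existence of the development on such regions is the boost theorem \cite{COM}. We also need the expansion.

\textit{Lemma 5 - The maximal development of vacuum data of order one is of order one, in a chart that extends the given one and in which $\partial_0$ is the unit normal of the initial slice. It is even if $g_1$ is even and $k_1$ is odd.}

\textit{Proof.} Use wave coordinates with $\bg_{00}=-1$ and $\bg_{0i}=0$ at $x^0=0$, the values of $\partial_0\bg_{0\mu}$ being fixed by the gauge condition. These prescriptions and the reduced Einstein equation are invariant under $\bg(x)\mapsto\bg(rx)$. On a fixed annulus, the rescaled Cauchy data differ from the Minkowski data by $r^{-1}d_1+r^{-2}d_2+o(r^{-2})$ in every $C^l$. Cut off this difference outside a larger annulus. For large $r$, the solution of the reduced equation then exists on any fixed time interval.

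Let $h_1$ solve the wave equation with data $d_1$. Let $h_2$ solve the wave equation with data $d_2$, with source the quadratic part of the reduced equation evaluated on $h_1$. Then $\eta+r^{-1}h_1+r^{-2}h_2$ solves the reduced equation up to $O(r^{-3})$. By energy estimates it differs from the solution by $o(r^{-2})$ in every $C^l$.

Each compact subset of $\mathcal E$ lies inside the domain of dependence of some annulus. There the cutoff has no effect and the gauge condition propagates. By uniqueness, the solutions at different scales fit together to a vacuum development of the end, and $h_1,h_2$ are well defined and homogeneous on $\mathcal E$. Under the parity assumption, $h_1$ is even and $\partial_0h_1$ is odd at $x^0=0$. Uniqueness for the wave equation gives $h_1(-x)=h_1(x)$. \hfill$\square$

In a vacuum spacetime of order one, $G'(h_1)=0$. Let $\iota_*$ be the unit sphere of $\{x^0=0\}$ centered at the origin. By \eqref{adm}, the ADM energy-momentum $P$ satisfies $\int_{\iota_*}\UU_b[h_1]=-\langle b,P\rangle$ for constant $b$. \textit{We assume throughout that $P$ is future timelike}, and write $P=mU$ with $U$ a unit vector.

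\textit{Definition 4 - A shape is an embedding $\iota:S^2\to\mathcal E$ that is admissible for $U$ and whose shadow encloses the origin. A family or sequence of surfaces $F_r:S^2\to\R^{3,1}$ has shape $\iota$ if $F_r/r\to\iota$ in $C^6$ as $r\to\infty$.}

Coordinate spheres have shape $\iota_*$. Any strictly convex surface that surrounds the origin in a spacelike hyperplane through the origin is a shape.

\section{Finiteness for every shape}

\textit{Theorem 1 - Let $F_r$ have shape $\iota$ in a vacuum spacetime of order one. For large $r$, there is exactly one normalized optimal pair $(X_r,T_r)$ of $F_r$ with $(X_r/r,T_r)$ in a fixed small neighborhood of $(\iota,U)$. It satisfies $X_r-F_r=O(1)$ and $T_r=U+O(r^{-1})$. As $r\to\infty$, $p$ converges to $P$, and $\Phi$ converges to a finite limit $\Phi(\iota)$ that depends on the family only through $\iota$. In particular, the angular momentum and the center of mass have finite limits $J(\iota)$ and $C(\iota)$.}

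\textit{Proof.} Pass to the metric $\bg(rx)$ and the surface $f_r=F_r/r$. This divides $p$ by $r$ and $\Phi$ by $r^2$. With $z_n(f)=(h_n,\partial h_n)\circ f$, the parameter in Lemma 3 is $z=r^{-1}z_1(f_r)+r^{-2}z_2(f_r)+o(r^{-2})$. Lemma 4 and Taylor's formula give, in $C^1$ with respect to $T$ near $U$,
\begin{equation}\label{taylor}
Q(K)=\frac1r\int_{f_r}\UU_K[h_1]+\frac1{r^2}\Big(\int_{f_r}\UU_K[h_2]+R_K(f_r,T)\Big)+o(r^{-2}).
\end{equation}
Here $R_K(f,T)=\frac12\,\partial_z^2Q(K)|_{(0,f,T)}\big(z_1(f),z_1(f)\big)$, which is continuous in $(f,T)$.

Shrinking the component along $U$ deforms $f_r$ to its shadow inside $\mathcal E$. So $f_r$ is homologous to $\iota_*$ in $\mathcal E$, and by \eqref{closed} the first integral may be taken over any dilation $c\,\iota_*$. For a translation $b$ it equals $-\langle b,P\rangle$. For a Lorentz generator, homogeneity shows that the integral over $c\,\iota_*$ is $c$ times the integral over $\iota_*$. It is also independent of $c$, and so it vanishes.

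The translations give $rp=P+O(r^{-1})$ in $C^1$ with respect to $T$. For large $r$, the map $T\mapsto p/\sqrt{-\langle p,p\rangle}$ is therefore a contraction of a small closed ball about $U$. Its unique fixed point is $T_r=U+O(r^{-1})$. By Lemma 3, this gives the unique normalized optimal pair, and $X-f_r=O(r^{-1})$. For a Lorentz generator, \eqref{taylor} now yields
\begin{equation}\label{limit}
\lim_{r\to\infty}r^2Q(K)=\int_\iota\UU_K[h_2]+R_K(\iota,U).
\end{equation}
The right side is finite and depends only on $\iota$. \hfill$\square$

By uniqueness, for coordinate spheres these pairs are the ones used in \cite{CWY}, up to a Poincar\'e transformation. The limit $J(\iota)$ does not depend on the normalization, as long as $X_r/r\to\iota$. The Einstein equation entered only through $G'(h_1)=0$, so matter with $\Ric(\bg)=O(r^{-4})$ is allowed.

\noindent\textit{Remark - If $F_r=r\iota_s$ for a smooth family of shapes $\iota_s$, then \eqref{taylor} can also be differentiated in $s$, using Lemma 3 at $\iota_0$. Hence $J$ converges in $C^1$ for small $s$, and the rescaled time function is $-\langle\iota_s,U\rangle+O(r^{-1})$ in $C^1$ with respect to $s$.}

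\section{Evolution and Poincar\'e covariance}

Consider a slice $\Psi(x)=\Lambda(0,x)+o(r)$, where $\Lambda$ is a proper orthochronous Lorentz transformation. Its data may decay arbitrarily slowly. Its coordinate spheres have shape $\Lambda\iota_*$, so Theorem 1 applies to them. Following \cite{CWY}, the total conserved quantities of the slice are computed with the optimal embedding placed so that $X'_r/r\to\iota_*$. We fix the translation by requiring that $X'_r$ have mean zero on $S^2$. Then $X'_r=\Lambda_r^{-1}(X_r-b_r)$ with $\Lambda_r\to\Lambda$, and by \eqref{norm} $b_r$ is the mean of $\Psi$ over $\{|x|=r\}$. The total quantities of the slice are therefore
\begin{equation}\label{slice}
p'=\Lambda^{-1}P,\qquad J'=\Lambda^{-1}J(\Lambda\iota_*),\qquad \Phi'=\Lambda^{-1}\big(\Phi(\Lambda\iota_*)-b\wedge P\big),
\end{equation}
where the last formula holds if $b_r\to b$.

\textit{Theorem 2 - Let $(M,g,k)$ be vacuum data of order one. Let $\Psi_t$, $0\le t\le t_1$, be a smooth family of spacelike slices of its development that starts at $M$, with data $(g(t),k(t))$, lapse $N$, and shift $\gamma$. Suppose that, uniformly in $t$,
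\[
g(t)=\delta+o(1),\qquad k(t)=o(r^{-1}),\qquad N=o(r),\qquad \gamma=o(r).
\]
Then the total energy-momentum and the total angular momentum of $\Psi_t$ exist and are independent of $t$. If $N$ and $\gamma$ are bounded and their means over the coordinate spheres converge to $\bar N(t)$ and $\bar\gamma(t)$, then the total center of mass exists and
\[
C^i(t)=C^i(0)+\int_0^t\Big(\bar N\,\frac{P^i}{P^0}-\bar\gamma^i\Big)dt .
\]}

The evolution theorem of \cite{CWY} corresponds to $\bar N=1$ and $\bar\gamma=0$.

\textit{Proof.} With $e_i=\partial_i\Psi_t$, the definition of lapse and shift gives
\[
\partial_t\Psi=Nn+\gamma^ie_i,\qquad \nabla_tn=(\nabla^iN-k^i_j\gamma^j)e_i,
\]
\[
\nabla_te_i=(\partial_iN-k_{ij}\gamma^j)n+(\nabla_i\gamma^j-Nk_i^j)e_j .
\]
This is a system of ordinary differential equations for $(\Psi,n,e_i)$, with $x$ as a parameter. Consider it for $\Psi_t(rx)/r$, with $x$ in a fixed annulus. By the hypotheses, its coefficients tend to zero with all derivatives as $r\to\infty$, and so do the Christoffel symbols of $\bg(rx)$. Hence $\Psi_t(x)$ stays in the chart for large $|x|$, and uniformly in $t$ we have $\Psi_t(x)=(0,x)+o(r)$ and $(n,e_i)\to(\partial_0,\partial_i)$.

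The first assertion follows from \eqref{slice} with $\Lambda=I$. Under the additional hypothesis, $b_r(t)\to b=\int_0^t(\bar N,\bar\gamma)\,dt$ by dominated convergence. Then \eqref{slice} gives $\Phi^{i0}(t)=\Phi^{i0}(0)+b^0P^i-b^iP^0$. \hfill$\square$

A boost changes the shape of the coordinate spheres, so it is not covered by this argument. It is covered when the spacetime is even.

\textit{Theorem 3 - In an even vacuum spacetime of order one, $\Phi(\iota)$ has the same value $\Phi_\infty$ for all shapes with $\iota(S^2)=-\iota(S^2)$. The components of $\Phi_\infty$ are the ADM angular momentum and the center of mass integral of \cite{RT, BOM}. A slice $\Psi=\Lambda(0,x)+o(r)$ whose spherical means converge to $b$ has total conserved quantities $\Lambda^{-1}P$ and $\Lambda^{-1}(\Phi_\infty-b\wedge P)$.}

\textit{Proof.} Let $\varsigma$ be the involution of $S^2$ with $\iota\circ\varsigma=-\iota$. Let $h$ be any even symmetric tensor, and let $(X,\lambda)$ be given by Lemma 3 for $\bg=\eta+sh$, $F=\iota$, and $T=U$. The map $x\mapsto-x$ is an isometry of $\bg$ that reverses the time orientation. So $\varsigma$ preserves $\sigma$, $|\vec H|$, and $d\mu$, and it changes the sign of $\alpha_H$.

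By \eqref{rhoj}, replacing $X$ by $-X\circ\varsigma$ replaces $(\tau,\rho,j)$ by $(-\tau\circ\varsigma,\rho\circ\varsigma,-\varsigma^*j)$. Equations \eqref{norm} and \eqref{reduced} are preserved, with the same $\lambda$. By uniqueness, $X\circ\varsigma=-X$. Then $\Pi\circ\varsigma=\Pi$, and $\Phi=0$ for all small $s$.

Let $K$ be a Lorentz generator, and split $h_2=h_2^++h_2^-$ into even and odd parts. Taking $h=h_1$ and two derivatives in $s$ gives $R_K(\iota,U)=0$. Taking $h=h_2^+$ and one derivative gives $\int_\iota\UU_K[h_2^+]=0$. The limit \eqref{limit} is thus $\int_\iota\UU_K[h_2^-]$. The vacuum equation expresses $G'(h_2)$ as a quadratic expression in $h_1$ with two derivatives, which is even. Hence $G'(h_2^-)=0$, and by \eqref{closed} the limit is independent of $\iota$.

For $\iota=\iota_*$, the limit equals $\lim\int_{r\iota_*}\UU_K[\bg-\eta]$. By \eqref{adm} this is the classical flux integral, whose quadratic terms cancel by parity. The last assertion follows from \eqref{slice}. \hfill$\square$

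\section{Necessity of the hypotheses}

Let $\Lambda_s$ be the boost generated by $x^3\partial_0+x^0\partial_3$.

\textit{Theorem 4 - (a) For small $\varepsilon>0$ there is a complete, time-symmetric vacuum initial data set of order one on $\R^3$, with positive mass, whose boosted slices $\Lambda_s(0,x)$ have total angular momentum
\[
J_3=\tfrac4{63}\varepsilon^2s+o(s).
\]
Thus Theorem 3 fails without parity, and $o(r)$ cannot be replaced by $O(r)$ in Theorem 2.}

\textit{(b) In the Schwarzschild spacetime of mass $m$ in isotropic coordinates, let $\iota_s$ be the image under $\Lambda_s$ of the unit sphere of $\{x^0=0\}$ with center $\varepsilon e_1$. Then $J(\iota_0)=0$ and
\[
\partial_sJ_2(\iota_s)|_{s=0}=\tfrac16m^2\varepsilon+O(\varepsilon^2).
\]
Thus Theorem 3 fails without the symmetry of the shape.}

\textit{(c) There is a complete vacuum initial data set of order one on $\R^3$, with $g_1$ even, $k_1$ odd, and positive mass, that has an exhaustion by coordinate balls along whose boundaries $J_2\to\infty$. Thus Theorem 1 fails if the shapes are allowed to degenerate.}

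\textit{Proof.} We begin with formulas common to the three parts. Let $\Sigma$ lie in a slice $(M,g,k)$, with outward normal $\nu$, second fundamental form $A$, and mean curvature $H$. Then
\begin{equation}\label{alpha}
\alpha_H=k(\nu,\cdot)-d\sinh^{-1}\big(\tr_\Sigma k/|\vec H|\big).
\end{equation}
Let $\nu_0,A_0,H_0$ refer to the isometric embedding of $\Sigma$ in $\R^3$. Along it, write a Euclidean Killing field as $K=K^\top+B\nu_0$. The symmetric part of $\nabla K^\top$ is $-BA_0$, and $\nabla B-A_0(K^\top)$ is divergence free. Hence, for any functions $u$ and $\phi$,
\begin{equation}\label{parts}
\int_\Sigma\big(A_0(\nabla u)+\nabla\phi\big)\cdot K^\top=\int_\Sigma B(H_0\phi-\Delta u).
\end{equation}

In all three parts $U=\partial_0$, and after rescaling $\Sigma$ is a unit coordinate sphere, with Euclidean normal $y$ and round metric $\tilde\sigma$. Moreover $\sigma=(1+2\psi/r)\tilde\sigma+O(r^{-2})$ for a function $\psi$, and $A$ is pure trace up to $O(r^{-2})$. By Lemma 1, the embedding in $\R^3$ may be taken to be $x+\psi y/r+O(r^{-2})$. With $S=A_0-A$ and a ring denoting the trace free part,
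\begin{equation}\label{S}
r\mathring S\to-\mathring\nabla^2\psi,\qquad r(H_0-2)\to-(\Delta+2)\psi .
\end{equation}
Suppose in particular that $g=(1+2m/|x|)\delta+O(|x|^{-2})$ and that the center is $-te$, with $|e|=1$ and $0\le t<1$. Then $\psi=m/|x|=m\sum t^lP_l(e\cdot y)$ in terms of Legendre polynomials, and $r(H-2)\to2\psi_\nu-2\psi$, where $\psi_\nu$ is the normal derivative of $m/|x|$. Therefore
\begin{equation}\label{density}
r(H_0-H)\to-\Delta\psi-2\psi_\nu=m\sum_{l\ge0}(l+1)(l+2)t^lP_l(e\cdot y).
\end{equation}

We also use a standard fact about the flat Laplacian. Put $\tilde x=x/r$. If $v\to1$ and $\Delta v=q(\tilde x)r^{-4}+O(r^{-9/2})$, with $q$ orthogonal to the first spherical harmonics, then
\begin{equation}\label{v}
v=1+\frac m{2r}+\frac{v_2(\tilde x)}{r^2}+O(r^{-5/2})
\end{equation}
for some $m$ and $v_2$. To see this, solve $(\Delta_{S^2}+2)v_2=q$, subtract $v_2r^{-2}$, and expand the remainder up to its dipole term.

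\medskip
\textit{A first variation formula.} Let the slice be vacuum and time-symmetric. The embedding in $\R^3$ is then optimal, with $j=0$ and $\rho=H_0-H=\tr S$. Move $\Sigma$ with velocity $Nn$. The Einstein equation gives $\dot k=-\nabla^2N+N\Ric$. Writing $\Ric_{\nu\nu}=\Ric(\nu,\nu)$, we get from \eqref{alpha}
\[
\dot\alpha_H=A(\nabla N)+N\Ric(\nu,\cdot)+d\big((\Delta N+N\Ric_{\nu\nu})/H\big).
\]
By \eqref{rhoj}, $\dot j=\rho\,d\dot\tau-A_0(\nabla\dot\tau)-d(\Delta\dot\tau/H)+\dot\alpha_H$. Since $R(g)=0$, the Codazzi and Gauss equations give
\begin{equation}\label{GC}
\dv(\rho\sigma-S)=\Ric(\nu,\cdot),\qquad \Ric_{\nu\nu}=\det A-\det A_0=\det S-\langle\rho\sigma-S,A_0\rangle .
\end{equation}
Put $u=\dot\tau-N$ and $\phi=(\Delta u-N\Ric_{\nu\nu})/H$. Then
\begin{equation}\label{jdot}
\dot j=\dv\big(N(\rho\sigma-S)\big)+\rho\,du-A_0(\nabla u)-d\phi .
\end{equation}
Pairing with $K^\top$ and using \eqref{parts} and \eqref{GC}, we obtain the exact identity
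\begin{equation}\label{flux}
\int_\Sigma\dot j(K^\top)=\int_\Sigma\Big(\rho\,K^\top u+B\,(N\det S-\rho\phi)\Big).
\end{equation}
Along optimal pairs $\dv\dot j=0$. The left side is then zero for a translation, and it is $8\pi\dot J_i$ for $K=K_i$.

Apply this to the boosts by $\Lambda_s$ of a unit sphere with center in $\{x^3=0\}$, so that $N=y^3+O(r^{-1})$. By the Remark after Theorem 1, $ru$ is bounded in $C^{4,\alpha}$, and $\partial_s$ commutes with the limit $r\to\infty$. Pass to a subsequence, and let $u,\phi,\rho,S$ now denote the limits of $ru,r\phi,r\rho,rS$. By \eqref{GC}, $r\Ric_{\nu\nu}\to-\rho$, so $\phi=\frac12(\Delta u+y^3\rho)$. With \eqref{S} and \eqref{jdot}, the equation $\dv\dot j=0$ becomes
\begin{equation}\label{u}
\Delta(\Delta+2)u=2\dv\dv\big(y^3\mathring\nabla^2\psi\big).
\end{equation}
As $J$ is translation invariant, we may use rotations about the center of the sphere, for which $B\to0$. The limiting angular momentum thus satisfies
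\begin{equation}\label{Jdot}
8\pi\dot J_i=\int_{S^2}\rho\,(e_i\times y)\cdot\nabla u .
\end{equation}

\medskip
\textit{Proof of (a).} We use leading terms of the type considered by Huang \cite{Huang}. Let $f=\varepsilon(f_2+f_3)$, where $f_2=(\tilde x^1)^2-(\tilde x^2)^2$ and $f_3=\tilde x^1\tilde x^2\tilde x^3$. Let $\chi$ be a radial cutoff that vanishes near the origin and equals one for large $r$. Put
\[
\bar g=\delta+2\chi fr^{-1}(\delta-2dr^2).
\]
The tensor $h=fr^{-1}(\delta-2dr^2)$ satisfies $\dv\dv h=\Delta\tr h$. So $R(\bar g)$ is $O(\varepsilon r^{-4})$, with a homogeneous leading term. For small $\varepsilon$ there is a unique solution $v>0$ of $8\Delta_{\bar g}v=R(\bar g)v$ with $v\to1$, and $v=1+m/2r+O(r^{-3/2})$. Substituting back gives $\Delta_\delta v=q(\tilde x)r^{-4}+O(r^{-9/2})$.

The whole construction is invariant under the half turns about the three axes, and no nonzero first harmonic is. Hence \eqref{v} holds. The scalar flat metric $g=v^4\bar g$ is of order one, with
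\[
g=\Big(1+\frac{2(m-f)}r\Big)dr^2+\Big(1+\frac{2(m+f)}r\Big)r^2\tilde\sigma+O(r^{-2}).
\]
On centered spheres, $\psi=m+f$ and $r(H-2)\to-4m$, so $\rho=2m-(\Delta+2)f$. In particular $g$ is not flat. Its mass is $m$ because $f$ has mean zero, and $m>0$ by the positive mass theorem \cite{SY1}.

Let $K=y^1\partial_2-y^2\partial_1$ and $\mathcal B(a,b)=\int y^3\langle\mathring\nabla^2a,\mathring\nabla^2b\rangle$. By \eqref{u} and \eqref{Jdot},
\[
8\pi\dot J_3=\int (Kf)(\Delta+2)u=2\mathcal B(\Delta^{-1}Kf,f).
\]
The form $\mathcal B$ vanishes on two functions of equal parity, and $\mathcal B(Ka,b)=-\mathcal B(a,Kb)$. Also $\Delta f_2=-6f_2$ and $\Delta f_3=-12f_3$. With $b=y^1y^2$ we have $Kf_2=-4b$ and $f_3=y^3b$. Hence
\[
8\pi\dot J_3=2\varepsilon^2\big(-\tfrac16+\tfrac1{12}\big)\mathcal B(Kf_2,f_3)=\tfrac23\varepsilon^2\mathcal B(b,y^3b).
\]
Using $\mathring\nabla^2y^3=0$, $\dv\mathring\nabla^2b=-2\nabla b$, and $|\nabla b|^2=(y^1)^2+(y^2)^2-4b^2$, we find
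\[
\mathcal B(b,y^3b)=\int\big\langle\mathring\nabla^2b,\nabla((y^3)^2\nabla b)\big\rangle=2\int(y^3)^2|\nabla b|^2=2\Big(\frac{8\pi}{15}-\frac{16\pi}{105}\Big)=\frac{16\pi}{21}.
\]
So $\dot J_3=4\varepsilon^2/63$. Since $J=0$ at $s=0$, part (a) follows from \eqref{slice}.

\medskip
\textit{Proof of (b).} By \eqref{density}, $\rho=2m-6m\varepsilon y^1+O(\varepsilon^2)$ and $\int\rho=8\pi m$. Since $\mathring\nabla^2\psi=O(\varepsilon^2)$, we have $\det S=\rho^2/4+O(\varepsilon^2)$, and \eqref{u} gives $u=c_0+c\cdot y+O(\varepsilon^2)$. To find $c$, use \eqref{flux} for the translation $e_i$, with $K^\top=\nabla y^i$ and $B=y^i$. It gives
\[
0=c^i\int\rho-\frac14\int y^iy^3\rho^2+O(\varepsilon^2),
\]
so $c=\frac m6e_3+O(\varepsilon^2)$. Since $(e_2\times y)\cdot\nabla y^3=-y^1$, equation \eqref{Jdot} yields
\[
8\pi\dot J_2=m^2\varepsilon\int(y^1)^2+O(\varepsilon^2)=\frac{4\pi}3m^2\varepsilon+O(\varepsilon^2).
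\]

\medskip
\textit{Proof of (c).} Let $\beta=\tilde x^1(5(\tilde x^3)^2-1)$, a spherical harmonic of degree three. Starting again from the ansatz of \cite{Huang}, put
\[
k_1=\beta r^{-2}\big(dr^2-\tfrac12\delta\big)-\tfrac1{24}\partial^2\beta .
\]
This tensor is odd, trace free, and divergence free. Its momentum flux vanishes, being a rotation equivariant linear function of a harmonic of degree three. Thus $\dv(\chi k_1)$ is even and compactly supported, with integral zero. Let $\mathcal D$ be the conformal Killing operator. The decaying solution of $\dv\mathcal DW=-\dv(\chi k_1)$ is then even and $O(r^{-3})$. So $\bar k=\chi k_1+\mathcal DW=k_1+O(r^{-4})$ is odd, trace free, and divergence free on $\R^3$.

The Lichnerowicz equation $8\Delta v=-|\bar k|^2v^{-7}$ has a solution $v\ge1$ with $v\to1$, by the method of sub- and supersolutions. Since $|k_1|^2$ is even, \eqref{v} holds, with $m>0$. The data $g=v^4\delta$, $k=v^{-2}\bar k$ are vacuum and of order one, with $P=m\partial_0$.

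Let $\iota_\varepsilon$ be the unit sphere with center $-te_3$, where $t=1-\varepsilon$. On it, $x=y-te_3$ and $|x|^2=\varepsilon^2+t|y-e_3|^2$. We claim that
\begin{equation}\label{blowup}
\lim_{\varepsilon\to0}\varepsilon J_2(\iota_\varepsilon)=\frac m{48}.
\end{equation}
Given this, take $\varepsilon_n\to0$. Choose $r_n$ so large that $r_n\varepsilon_n>2r_{n-1}$ and that the pair of Theorem 1 on $r_n\iota_{\varepsilon_n}$ has angular momentum within $1$ of $J(\iota_{\varepsilon_n})$. These spheres bound the required exhaustion.

To prove \eqref{blowup}, first fix $\varepsilon$, rescale, and use a frame with $T_r=\partial_0$. Both $\tau$ and $k$ are $O(r^{-1})$, and the shadow differs from the isometric embedding of $\sigma$ in $\R^3$ by $O(r^{-2})$. Put $\phi=(\Delta\tau+\tr_\Sigma k)/H$. By \eqref{rhoj} and \eqref{alpha},
\[
j=(H_0-H)\,d\tau-A_0(\nabla\tau)-d\phi+k(\nu,\cdot)+O(r^{-3}).
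\]
For $K=K_2$, equations \eqref{J} and \eqref{parts} give
\[
8\pi J_2=\int_\Sigma\Big((H_0-H)(K^\top\tau-B\phi)+k(\nu,K^\top)-B\tr_\Sigma k\Big)+O(r^{-3}).
\]
We need the coefficient of $r^{-2}$.

From now on, $\tau,\phi,\rho,j$ denote subsequential limits of $r\tau,r\phi,r\rho,rj$, and $K^\top,B$ refer to the round sphere. Thus $B=-ty^1$, and $K^\top=K(y)+\nabla B$ is conformal Killing. Both are bounded by $|x|$. Let $a$ be the tangential part of $k_1(y,\cdot)$. Then
\begin{equation}\label{first}
j=a-d(\phi+\tau),\qquad \dv j=0,\qquad 2\phi-\Delta\tau=\tr_\Sigma k_1 .
\end{equation}
Along the embedding $x+\psi y/r$, the first order change of $B$ is $-K^\top\psi$. That of $K^\top$ is $V-\psi K^\top$, where $V=\psi K(y)+B\nabla\psi$. All terms of the form $k_2K$ or $\psi k_1K$ are bounded by $C|x|^{-2}$, with $C$ independent of $\varepsilon$. Therefore
\begin{equation}\label{second}
8\pi J_2(\iota_\varepsilon)=\int\Big(\rho(K^\top\tau-B\phi)+a(V)+(2\phi-\Delta\tau)K^\top\psi\Big)+O(|\log\varepsilon|).
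\end{equation}

Replacing $(\tau,\phi)$ by $(\tau+c_0+c\cdot y,\phi-c\cdot y)$ preserves \eqref{first}. It changes the integral in \eqref{second} by $\int\rho\,K(x)\cdot c$, which vanishes because $\int\rho\,x=0$ by \eqref{density}. We may thus assume that $\int(\phi+\tau)=0$ and that $\tau$ is orthogonal to the first harmonics. By \eqref{first},
\[
\Delta(\phi+\tau)=\dv a,\qquad(\Delta+2)\tau=2(\phi+\tau)-\tr_\Sigma k_1 .
\]
The $L^{4/3}$ norm of $k_1$ on the sphere is $O(\varepsilon^{-1/2})$. Elliptic estimates and the Sobolev inequality give
\[
\|j\|_{L^{4/3}}+\|\phi\|_{L^4}+\|\nabla\tau\|_{L^4}=O(\varepsilon^{-1/2}).
\]

Insert $a=j+d(\phi+\tau)$ and $\rho=-\Delta\psi-2\psi_\nu$ into \eqref{second}. We have $\dv V=K^\top\psi+B\Delta\psi$, and $\Delta(K^\top\psi)=\dv(\Delta\psi\,K^\top)$ because $K^\top$ is conformal Killing. After integration by parts, the integral in \eqref{second} becomes
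\[
\int\Big(j(V)+\phi\,(K^\top\psi+2B\psi_\nu)+\nabla\tau\cdot(V-2\psi_\nu K^\top)\Big).
\]
The coefficients of $\phi$ and $\nabla\tau$ are $O(|x|^{-1})$, and so they are bounded in $L^{4/3}$. Moreover $V=\psi K^\top+\nabla(B\psi)-2\psi\nabla B$, where $|\psi K^\top|\le m$. Hence
\begin{equation}\label{third}
8\pi J_2(\iota_\varepsilon)=2t\int\psi\,j(\nabla y^1)+O(\varepsilon^{-1/2}).
\end{equation}

A function $\Theta(y^3)$ with $\Theta'=-mt/(1-ty^3+|x|)$ satisfies $\Delta\Theta=\psi-m$. Applying the rotation $y^3\partial_2-y^2\partial_3$, we see that
\[
G=\frac{mt\,y^2}{1-ty^3+|x|}
\]
satisfies $\Delta G\,d\Sigma=-d\psi\wedge dy^1$. Write $j=*d\zeta$. Then
\[
\int\psi\,j(\nabla y^1)=-\int\zeta\,d\psi\wedge dy^1=\int G\,dj=\int G\,da .
\]
Here $|G|\le m$ and $|da|\le C|x|^{-3}$. Dilate by $1/\varepsilon$, so that the sphere tends to the plane $\{x^3=1\}$. On this plane, $k_1(e_3,\cdot)$ is $\beta|x|^{-3}d|x|$ plus an exact form. Dominated convergence, integration by parts, and radial projection to the unit sphere give
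\[
\lim_{\varepsilon\to0}\varepsilon\int G\,da
=m\int_{x^3=1}\frac{x^2}{1+|x|}\,d\big(\beta|x|^{-3}d|x|\big)
=m\int_{\tilde x^3>0}\frac{\beta\,\tilde x^1\tilde x^3}{1+\tilde x^3}.
\]
The last integral is $\pi\int_0^1(s-s^2)(5s^2-1)\,ds=\pi/12$. With \eqref{third}, this proves \eqref{blowup}. \hfill$\square$

\section{Properties of the limits}

For the vacuum development of data of order one with timelike ADM energy-momentum, we have shown the following.

1. The Chen--Wang--Yau angular momentum and center of mass converge along every family of surfaces that has a shape. Deforming the surfaces by $o(r)$, in space or in time, does not change the limits.

2. The angular momentum is conserved for every lapse and shift of sublinear growth. For bounded lapse and shift with limiting means $\bar N$ and $\bar\gamma$, the center of mass moves with velocity $\bar NP^i/P^0-\bar\gamma^i$.

3. If $g_1$ is even and $k_1$ is odd, all centrally symmetric shapes give the classical conserved quantities, and these are Poincar\'e covariant.

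4. In general the angular momentum depends on the shape and is not covariant under boosts. It can diverge along an exhaustion by coordinate balls.

5. The energy-momentum singles out one shape, the unit sphere of $U^\perp$. Its angular momentum is covariant under every change $x'=\Lambda x+o(r)$ between charts of order one, because such a change sends a family of shape $\iota$ to a family of shape $\Lambda\iota$. No parity condition is needed for this.

\end{document}
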